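\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\kk}{\mathbf k}
\newcommand{\CC}{\mathsf C}
\newcommand{\Nov}{\widehat{\Z G}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ccat}{ccat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cCl}{cCl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Sharp cohomological estimates for $\cat(X,\xi)$}
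\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite cell complex and $\xi\in H^1(X;\R)$. Farber and Sch\"utz bounded the category $\cat(X,\xi)$ from below by cup-products involving a transcendental flat line bundle. We prove an estimate which allows arbitrary local coefficients, and we show that it is exact in the two situations which generalize the theorems of Berstein--Schwarz and of Eilenberg--Ganea. For instance, if $\xi\ne0$ and $\dim X\ge3$, the estimate decides whether $\cat(X,\xi)=\dim X$.

As an application we answer both questions posed by Farber and Sch\"utz in the negative. The controlled category can exceed $\cat(X,\xi)$, and neither invariant is upper semi-continuous in $\xi$. On an open set of classes they can equal $2$ at the rational directions and $1$ at the irrational ones.
\end{abstract}

\maketitle

\section{Introduction}

Farber \cite{F} attached a number $\cat(X,\xi)$ to a finite cell complex $X$ and a class $\xi\in H^1(X;\R)$. For $\xi=0$ it is the Lusternik--Schnirelmann category, normalized so that a point has category one. On a closed manifold it bounds from below the number of zeros of a closed 1-form in the class $\xi$ which has a gradient-like flow without homoclinic cycles.

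Farber and Sch\"utz \cite{FS} introduced a controlled variant $\ccat(X,\xi)\ge\cat(X,\xi)$ and proved the following estimate \cite[Theorem 7]{FS}. Let $L$ be a flat line bundle whose monodromy factors through $H=H_1(X;\Z)/\ker\xi$ and embeds $\Z[H]$ in $\C$. If $v_0\cup\dots\cup v_k\neq0$, where $v_0\in H^*(X;L)$ and $v_1,\dots,v_k\in H^{>0}(X;\C)$, then $\cat(X,\xi)>k$. The largest such $k$ is denoted $\cl(X,\xi)$. Category weights give stronger bounds for the larger invariant $\cat^1(X,\xi)$, see \cite{FS2} and the survey \cite{FS3}. Relations with the Sigma invariants and with movability of homology classes in coverings are developed in \cite{FGS}. The theorem just quoted is still the estimate used in recent applications \cite{Fu1,Fu2}.

For $\xi=0$, the cup-length with arbitrary local coefficients is exact in two classical situations. It detects when the category has the largest value allowed by the dimension (Berstein \cite{Be} and Schwarz \cite{Sc}), and it computes the category of aspherical spaces (Eilenberg and Ganea \cite{EG}; see also \cite{DR}). Our aim is an estimate with the corresponding properties for every $\xi$.

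Put $G=\pi_1(X)$. We let $v_0$ have coefficients in any $G$-module $A$ filtered by subgroups $A_t$, $t\in\R$, with $gA_t=A_{t+\xi(g)}$. More generally we allow \emph{$\xi$-systems}, in which the maps $A_s\to A_t$ need not be injective. A cohomology class is \emph{movable} if it can be represented arbitrarily far down in the filtration, and \emph{movable with control} if the coboundaries used for this can be kept bounded above. Precise definitions are in \S\ref{sec:mov}.

\begin{theorem}\label{lower}
Let $A$ be a $\xi$-system and let $E_1,\dots,E_k$ be arbitrary local systems on $X$. Let $v_0\in H^*_0(X;A)$ and $v_i\in H^{d_i}(X;E_i)$, where $d_i>0$ for $i=1,\dots,k$. If $v_0\cup v_1\cup\dots\cup v_k$ is not movable, then $\cat(X,\xi)>k$. If it is not movable with control, then $\ccat(X,\xi)>k$.
\end{theorem}

Let $\Cl(X,\xi)$, respectively $\cCl(X,\xi)$, be the largest $k$ for which the first, respectively the second, hypothesis can be met; if there is no such $k$ we put $-1$. Then $\Cl(X,\xi)\ge\cl(X,\xi)$, and the difference can be arbitrarily large (\S\ref{sec:lower}).

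The next two theorems are converses. We say that the skeleton $B=X^{(m-1)}$ is \emph{movable} if the inclusion $B\to X$ is homotopic to a map into $B$ so that a closed 1-form representing $\xi$ has negative integral along every track. This is vacuous for $m=0$, and it holds for $m=1$ if $\xi\ne0$. In general it holds when $-\xi$ lies in the invariant $\Sigma^{m-1}(X)$ of \cite{FGS}. We write $\Nov$ for the Novikov ring of $G$, completed in the direction in which $\xi$ decreases.

\begin{theorem}\label{top}
Suppose that $X^{(m-1)}$ is movable and that $H^j(X;\Nov)=0$ for all $j>n$, where $n\ge\max(m,3)$. Then $\cat(X,\xi)\le n-m+1$, and
\[
\cat(X,\xi)=n-m+1\quad\Longleftrightarrow\quad \Cl(X,\xi)=n-m .
\]
If $m\ge3$, the same statements hold for $\ccat$ and $\cCl$.
\end{theorem}

In particular, if $\xi\neq0$ and $\dim X\ge3$, then $\cat(X,\xi)=\dim X$ exactly when $\Cl(X,\xi)=\dim X-1$. The point of the theorem is the criterion for equality; for upper bounds coming from Sigma invariants compare \cite[\S13]{FS} and \cite{FGS}.

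\begin{theorem}\label{eg}
Let $n$ be the largest degree in which $H^*(X;\Nov)$ is nonzero. Suppose that $H_j(X;\Nov)=0$ for $j>m$ and that $H_m(X;\Nov)$ is Hausdorff. Then $\Cl(X,\xi)\ge n-m-1$. If moreover $X^{(m-1)}$ is movable and $n\ge\max(m,3)$, then
\[
\cat(X,\xi)=\Cl(X,\xi)+1 .
\]
\end{theorem}

For $\xi=0$ and $m=0$ the hypothesis on homology says that $X$ is aspherical. Some hypothesis is needed: the last equality does not hold for all $\xi$ on all aspherical complexes, see Remark \ref{limits}.

The paper \cite{FS} ends with two questions. Is $\ccat(X,\xi)$ always equal to $\cat(X,\xi)$? Are these functions of $\xi$ upper semi-continuous? Using the estimate together with its converse, we show that both answers are negative.

\begin{theorem}\label{examples}
There are finite $6$-dimensional complexes $X_1$ and $X_2$, with $H^1(X_i;\R)=\R^2$, such that for all $\xi=(\xi_1,\xi_2)$ with $\xi_1,\xi_2<0$ one has $\cat(X_2,\xi)=1$ and
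\[
\cat(X_1,\xi)=\ccat(X_1,\xi)=\ccat(X_2,\xi)=
\begin{cases}2&\text{if }\xi_1/\xi_2\in\Q,\\ 1&\text{if }\xi_1/\xi_2\notin\Q.\end{cases}
\]
\end{theorem}

Theorems \ref{lower}, \ref{top}, \ref{eg} and \ref{examples} are proved in \S\ref{sec:lower}, \S\ref{sec:top}, \S\ref{sec:eg} and \S\ref{sec:ex} respectively. Some remaining problems are listed in \S\ref{sec:q}.

\section{Cohomology classes movable to infinity}\label{sec:mov}

Throughout, $X$ is a connected finite cell complex with one vertex. This is no restriction, since $\cat$ and $\ccat$ are homotopy invariants \cite{FS}. Fix a closed 1-form $\omega$ representing $\xi$, in the sense of \cite{F}. Its lift to the universal cover $\tilde X$ is $df$, where $f(gx)=f(x)+\xi(g)$. For a homotopy $h_s:F\to X$ starting at the inclusion, we call $\int_x^{h_s(x)}\omega$ the \emph{displacement} of $x$ at time $s$. It is the change of $f$ along the lifted track.

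\begin{definition}[\cite{F,FS}]
A set $F\subset X$ is \emph{$N$-movable} if it has such a homotopy with all final displacements less than $-N$. It is $N$-movable \emph{with control $C$} if in addition all displacements are at most $C$. The number $\cat(X,\xi)$ is the least $k$ such that, for every $N$, the space $X$ is covered by an open $N$-movable set and $k$ open sets which are null-homotopic in $X$. Requiring a control independent of $N$ gives $\ccat(X,\xi)$.
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemma 10.1]{FS}}]\label{extend}
Let a closed set $Y\subset X$ be $N$-movable with control $C\ge0$. Then there is a homotopy of the identity of $X$ with all displacements at most $C+1$, and with final displacement less than $-N$ on a neighborhood of $Y$.
\end{lemma}

\begin{proof}
Extend the given homotopy to $X$ by Borsuk's theorem. The required inequalities hold on some neighborhood of $Y$. Multiply the time parameter by a function $X\to[0,1]$ which is supported in this neighborhood and equals $1$ near $Y$.
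\end{proof}

Assign to each cell $e$ of $\tilde X$ a \emph{height} $|e|\in\R$ so that $|ge|=|e|+\xi(g)$, and $|e'|\le|e|$ whenever $e'$ meets $\bar e$. This can be done by induction on dimension. The cells of height at most $t$ form a subcomplex $\tilde X_t$. The height of a point, a singular simplex or a chain is the least $t$ for which it lies in $\tilde X_t$. There is a constant $K_0$ with
\begin{equation}\label{K0}
\bigl|f(x)-|x|\bigr|\le K_0\qquad\text{for all }x\in\tilde X .
\end{equation}
We write $\CC_*$ for the cellular chain complex of $\tilde X$.

\begin{definition}
A \emph{$\xi$-system} $A$ consists of abelian groups $A_t$, $t\in\R$, and homomorphisms $g:A_s\to A_t$, given for all $g\in G$ with $s+\xi(g)\le t$. These must respect composition, and $1:A_t\to A_t$ must be the identity. The maps given by $g=1$ are called \emph{shifts}. The system is \emph{torsion} if each element is killed by some shift.
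\end{definition}

For example, the groups $\CC_q(\tilde X_t)$ form a $\xi$-system. So does any \emph{filtered module}, by which we mean a $G$-module $A$ which is an increasing union of subgroups $A_t$ with $gA_t=A_{t+\xi(g)}$. The Novikov ring $\Nov$ consists of the sums $\sum n_gg$ which have, for each $t$, only finitely many terms with $\xi(g)>t$. It is filtered by the largest value of $\xi$ on the support. If $A$ is a $\xi$-system and $E$ is a $G$-module, then $A\otimes E$ is the $\xi$-system formed by the groups $A_t\otimes_\Z E$ with the diagonal action.

Let $C^q_t(X;A)$ be the group of equivariant functions $c$ on the $q$-cells of $\tilde X$ with $c(e)\in A_{|e|+t}$. Equivalently, $c$ is a morphism of $\xi$-systems $\CC_q(\tilde X_s)\to A_{s+t}$. These groups form a cochain complex, whose cohomology we denote $H^q_t(X;A)$. Shifts induce maps $H^q_s\to H^q_t$ for $s\le t$.

This is the cohomology of a free cell complex over a category, as in \cite{DL}, and it can equally be computed with singular simplices. There are cup-products
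\[
H^p_t(X;A)\otimes H^q(X;E)\to H^{p+q}_t(X;A\otimes E)
\]
which commute with shifts. They are given by the Alexander--Whitney formula on singular cochains. On cellular cochains one uses an equivariant cellular approximation of the diagonal which, together with its homotopy to the diagonal, maps each $\tilde X_t$ into $\tilde X_t\times\tilde X$.

\begin{definition}
Let $N,C\ge0$. A class $v\in H^q_0(X;A)$ is \emph{$(N,C)$-movable} if its image in $H^q_C(X;A)$ lies in the image of $H^q_{-N}(X;A)$. It is \emph{movable} if for every $N$ this holds with some $C$. It is \emph{movable with control} if one $C$ serves for all $N$.
\end{definition}

Morphisms of $\xi$-systems preserve these properties. Two choices of heights differ by a bounded amount, so $\Cl$ and $\cCl$ do not depend on the choice.

If $A$ is a filtered module, then the ordinary cohomology $H^q(X;A)$ is the direct limit of the $H^q_t(X;A)$. After reindexing the filtration, any class comes from $H^q_0$. It is movable if and only if its cocycles are limits of coboundaries in the topology defined by the filtration.

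\section{Proof of the lower bound}\label{sec:lower}

As in \cite[\S5]{FS}, the idea is to localize the product on the movable set. We then move the cocycle rather than a cycle in an abelian covering. Only the first factor carries a filtration, so nothing has to be assumed about the others.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $X=F\cup F_1\cup\dots\cup F_k$ be an open cover with $F$ being $N$-movable and each $F_i$ null-homotopic in $X$. Put $U=F_1\cup\dots\cup F_k$. The compact set $Y=X-U$ is $N$-movable with some control $C$. If the covers realize $\ccat(X,\xi)\le k$, then $C$ is independent of $N$.

Put $N'=N-2K_0$ and $C'=C+1+2K_0$; we may assume $N'\ge0$. By Lemma \ref{extend} and \eqref{K0}, there are an open set $F'\supset Y$ and an equivariant homotopy $h_s$ of the identity of $\tilde X$ such that
\[
|h_s(x)|\le|x|+C'\ \text{ for all }x\text{ and }s,\qquad |h_1(x)|\le|x|-N'\ \text{ for }x\text{ over }F'.
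\]

Each $v_i$ with $i\ge1$ vanishes on $F_i$, so $v=v_1\cup\dots\cup v_k$ vanishes on $U$. Represent $v$ by a singular cocycle $u$ which is zero on all simplices over $U$. Represent $v_0$ by a singular cocycle $c$ with $c(\sigma)\in A_{|\sigma|}$. The prism operator of $h_s$ raises heights by at most $C'$. Hence $h_1^*c\cup u$ represents the image of $v_0\cup v$ in $H^*_{C'}$.

Subdivision does not raise heights, so we may restrict all cochains to simplices lying over $F'$ or over $U$. Over $F'$, the formula for $h_1^*c\cup u$ defines a cocycle of level $-N'$. It vanishes over $F'\cap U$, so it extends by zero over $U$. We obtain a class in $H^*_{-N'}$ whose image in $H^*_{C'}$ is that of $v_0\cup v$. Thus $v_0\cup v$ is $(N',C')$-movable, and both statements follow.
\end{proof}

\begin{remark}
The proof uses only the vanishing of $v$ on unions of $k$ null-homotopic open sets. So $v_1\cup\dots\cup v_k$ may be replaced by any class of strict category weight at least $k$, in the convention of \cite{FS2}. For $\xi=0$, take all heights zero, $A_t=\Z$ for $t\ge0$ and $A_t=0$ for $t<0$. One finds that $\Cl(X,0)$ is the cup-length with local coefficients.
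\end{remark}

In finite rank it is enough to know that the product is nonzero.

\begin{corollary}\label{valued}
Let $\mathbf K$ be a field with a non-archimedean absolute value, and let $\mathcal O$ be a subring of its unit ball. Let $G$ act linearly on $L=\mathbf K^r$ so that $\|ga\|=e^{\xi(g)}\|a\|$ for the maximum norm. Let $E_1,\dots,E_k$ be local systems of finitely generated free $\mathcal O$-modules. Suppose that $v_0\in H^*(X;L)$ and $v_i\in H^{>0}(X;E_i)$ have nonzero product with coefficients in $L\otimes_{\mathcal O}E_1\otimes_{\mathcal O}\dots\otimes_{\mathcal O}E_k$. Then $\Cl(X,\xi)\ge k$. In particular $\Cl(X,\xi)\ge\cl(X,\xi)$.
\end{corollary}

\begin{proof}
Filter $L$ and the tensor product by the balls of radius $e^t$ in the maximum norm. The cochains form a finite-dimensional vector space over $\mathbf K$. A nonzero class is detected by a linear functional which vanishes on coboundaries. This functional is continuous, so the class is not movable.

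Let $Q(H)$ be the field of fractions of $\Z[H]$. By \cite[Lemma 7.1]{FS}, $\cl(X,\xi)\ge k$ if and only if some class in $H^*(X;Q(H))$ has nonzero product with $k$ integral classes of positive degree. Now take $\mathcal O=\Z$ and $L=\mathbf K=Q(H)$, with $\|\sum n_hh\|=\max\{e^{\xi(h)}:n_h\ne0\}$.
\end{proof}

\begin{example}
Let $X=\Sigma\times\mathbf{RP}^{2d}$, where $\Sigma$ is a closed orientable surface of genus at least two, and let $\xi\neq0$. Then $\cl(X,\xi)=0$. Corollary \ref{valued}, applied to the field of fractions of $\mathbf F_2[H]$, gives $\Cl(X,\xi)\ge2d$. Since $\ccat(\Sigma,\xi)=1$, the product inequality \cite[Theorem 9]{FS} gives $\ccat(X,\xi)\le 2d+1$. Hence $\cat(X,\xi)=2d+1$.
\end{example}

\section{Novikov cohomology in high degrees}

Let $\hat\CC_*=\Nov\otimes_{\Z G}\CC_*$. Its elements are the chains having only finitely many cells above each height. The next two lemmas show that Novikov cohomology determines the top degree in which a non-movable class exists. For its role in controlling cohomological dimension, compare Fisher \cite{Fi}.

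\begin{lemma}\label{high}
Suppose that $H^j(X;\Nov)=0$ for all $j>n$. Then there is $K\ge0$ such that, for every $\xi$-system $A$ and every $j>n$:
\begin{enumerate}
\item[(a)] every class in $H^j_0(X;A)$ is $(N,K)$-movable for all $N$;
\item[(b)] if $A$ is torsion, then $H^j_t(X;A)\to H^j_{t+K}(X;A)$ is zero for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $\hat\CC_*$ is a bounded complex of finitely generated free right $\Nov$-modules. It is exact above degree $n$, so it splits there. Hence there is a $\Nov$-linear map $\hat h$ of degree one on $\hat\CC_*$ with $\partial\hat h+\hat h\partial=1$ in degrees above $n$.

Delete from the matrix entries of $\hat h$ all terms on which $\xi$ is sufficiently negative. This gives a $\Z G$-linear map $h$ such that the chain map $\phi=1-\partial h-h\partial$ lowers heights by at least $1$ in degrees above $n$. Choose $K$ so that $h$ raises heights by at most $K$.

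Let $c\in C^j_t(X;A)$ be a cocycle and $N$ a positive integer. Then $c\phi^N$ is a cocycle in $C^j_{t-N}$, and in $C^j_{t+K}$ we have
\[
c-c\phi^N=\delta\bigl(c(1+\phi+\dots+\phi^{N-1})h\bigr).
\]
This proves (a). If $A$ is torsion, choose $N$ so that the shift by $N$ kills all values of $c$; this is possible because there are finitely many orbits of cells. Then $c\phi^N$ has zero image in $C^j_t$, which proves (b).
\end{proof}

\begin{lemma}\label{nonmov}
If $n$ is the largest degree in which $H^*(X;\Nov)$ is nonzero, then $H^n(X;\Nov)$ contains a class which is not movable.
\end{lemma}

\begin{proof}
By the splitting just used, there is a $\Nov$-linear projection $\pi$ of the $n$-cochains onto the $n$-cocycles. Suppose that every class is movable. Approximate the images of the basis elements under $\pi$ by coboundaries. We get a linear map $\pi'$ into the coboundaries such that the matrix entries of $\pi-\pi'$ are supported where $\xi\le-1$. Then $1-\pi+\pi'$ is invertible, by the geometric series. Any cocycle can be written as $x=(1-\pi+\pi')y$, and applying $\pi$ gives $x=\pi'y$. Hence $H^n(X;\Nov)=0$, a contradiction.
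\end{proof}

\section{A converse to the lower bound}\label{sec:top}

Assume the hypotheses of Theorem \ref{top}. Put $B=X^{(m-1)}$, let $\tilde B$ be its preimage in $\tilde X$, and define
\[
P_t=\tilde B\cup\tilde X_t,\qquad M_t=H_m(P_t,\tilde B)=\CC_m(\tilde X_t)/\partial\CC_{m+1}(\tilde X_t).
\]
The projections $\CC_m(\tilde X_t)\to M_t$ define a class $\iota\in H^m_0(X;M)$. The module $I=H_1(\tilde X,\tilde X^{(0)})=\CC_1/\partial\CC_2$ is the augmentation ideal of $\Z G$. The projection $\CC_1\to I$ defines the Berstein--Schwarz class $\beta\in H^1(X;I)$.

\begin{proposition}\label{obstr}
Let $k\ge n-m$. If $\iota\cup\beta^k$ is movable, then $\cat(X,\xi)\le k$. If it is movable with control and $m\ge3$, then $\ccat(X,\xi)\le k$.
\end{proposition}

\begin{proof}
We use a filtered form of Whitehead's description of category by deformations of the diagonal into a fat wedge, see \cite{CLOT}. Fix $N\ge0$. In the controlled case let $C$ be a control for $\iota\cup\beta^k$. In the other case put $C=\infty$ and $P_\infty=\tilde X$. Let $T\subset\tilde X^k$ consist of the tuples in which some coordinate is a vertex, and set
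\[
Z_t=P_{t+C}\times\tilde X^k,\qquad W_t=(P_{t-N}\times\tilde X^k)\cup(P_{t+C}\times T).
\]

\emph{Step 1: the coefficients.} The space $Z_t$ is simply connected, because $P_{t+C}$ contains the $2$-skeleton of $\tilde X$ in both cases. The cells of $Z_t$ outside $W_t$ have dimension at least $m+k\ge3$. So $W_t$ is simply connected too. For $j\geq m+k$ the groups $\Pi^j_t=\pi_j(Z_t,W_t)$ are therefore abelian and independent of base points. They form a $\xi$-system $\Pi^j$ under the diagonal action. This system is torsion, since each compact subset of $Z_t$ lies in some $W_{t'}$. The Hurewicz and K\"unneth theorems give
\begin{equation}\label{hur}
\Pi^{m+k}_t=\coker(M_{t-N}\to M_{t+C})\otimes I^{\otimes k}.
\end{equation}

\emph{Step 2: deforming the diagonal.} Call an equivariant homotopy $D_s:\tilde X\to\tilde X^{k+1}$, starting at the diagonal, \emph{$(j,t)$-good} if
\begin{itemize}
\item $D_s(\bar e)\subset Z_{|e|+t}$ for all cells $e$ and all $s$;
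\item $D_1(\bar e)\subset W_{|e|+t}$ whenever $\dim e\le j$.
\end{itemize}
A $(j-1,t)$-good homotopy, where $j\ge m+k$, has an obstruction cocycle $o\in C^j_t(X;\Pi^j)$, given by $o(e)=[D_1|e]$.

Suppose that $o=\delta b$ in $C^j_{t'}$, where $t'\ge t$. Then the homotopy can be prolonged to a $(j,t')$-good one, by the usual argument of obstruction theory \cite[Chapter VI]{Hu}. Namely, move each $(j-1)$-cell $e'$, keeping its boundary fixed, along a representative of $\pm b(e')$ in $(Z_{|e'|+t'},W_{|e'|+t'})$. With the appropriate sign this makes the obstruction cocycle zero. Then compress each $j$-cell $e$ into $W_{|e|+t'}$ within $Z_{|e|+t'}$, keeping its boundary fixed. Each time we treat one cell in every orbit and extend over the higher cells by homotopy extension. All tracks stay in the required sets, because heights do not decrease on passing from a face to a cell.

Start with an equivariant cellular approximation of the diagonal, during which each $\bar e$ stays in $\tilde X_{|e|}\times\tilde X^k$. It is $(m+k-1,0)$-good. Under \eqref{hur} its obstruction cocycle is, up to sign, the image of the cellular cocycle $\iota\cup\beta^k$. By hypothesis its class in $H^{m+k}_0(X;\Pi^{m+k})$ is zero. So there is an $(m+k,0)$-good homotopy.

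Every further obstruction has degree greater than $n$ and torsion coefficients. By Lemma \ref{high}(b) it vanishes after a shift by $K$. We arrive at a $(\dim X,K_1)$-good homotopy $D_s$, where $K_1=K\dim X$ is independent of $N$.

\emph{Step 3: the cover.} The coordinates of $D_s$ descend to homotopies $h^0_s,\dots,h^k_s$ of the identity of $X$. Let $O$ be a contractible open neighborhood of the vertex. For $i=1,\dots,k$ the open set $F_i=(h^i_1)^{-1}(O)$ is null-homotopic in $X$. Let $Y$ be the complement of their union, and put $K_2=K_1+2K_0$. Then:
\begin{itemize}
\item for all $x$ and $s$, either $h^0_s(x)\in B$ or the displacement is at most $C+K_2$;
\item for $x\in Y$, either $h^0_1(x)\in B$ or the final displacement is at most $-N+K_2$.
\end{itemize}

Let $d$ be the largest displacement of $h^0_s$. Iterating the homotopy which moves $B$ shows that $B$ is $N''$-movable for all $N''$, with a control independent of $N''$. By Lemma \ref{extend} there is a homotopy $\psi_s$ of the identity of $X$ whose final displacement on $B$ is less than $-N-d$, and whose displacements are bounded above by a constant $K_3\geq 0$ independent of $N$ and $d$.

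Perform first $\psi_s$ and then $\psi_1h^0_s$. All displacements of this homotopy are at most $C+K_2+K_3$. Its final displacement on $Y$ is at most $-N+K_2+K_3$. Thus a neighborhood of $Y$ is $(N-K_2-K_3-1)$-movable, with control $C+K_2+K_3$ if $C$ is finite. Since $N$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
The class $\iota\cup\beta^{n-m+1}$ has degree $n+1$, so it is movable with control by Lemma \ref{high}(a). Proposition \ref{obstr} gives $\cat(X,\xi)\le n-m+1$. If $\Cl(X,\xi)<n-m$, then $\iota\cup\beta^{n-m}$ is movable, and hence $\cat(X,\xi)\le n-m$. Otherwise Theorem \ref{lower} forces $\Cl(X,\xi)=n-m$ and $\cat(X,\xi)=n-m+1$. The controlled case is identical.
\end{proof}

\section{Novikov homology concentrated in one degree}\label{sec:eg}

In the next two lemmas we assume that $H_j(\hat\CC)=0$ for $j>m$ and that $H_m(\hat\CC)$ is Hausdorff, which means that $\partial\hat\CC_{m+1}$ is closed in $\hat\CC_m$. An additive map between filtered groups is \emph{bounded} if it raises the filtration by a bounded amount.

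\begin{lemma}\label{contr}
There are bounded additive maps $\eta_j:\hat\CC_j\to\hat\CC_{j+1}$ for $j>m$, not necessarily equivariant, such that $\partial\eta_j+\eta_{j-1}\partial=1$ for $j\ge m+2$.
\end{lemma}

\begin{proof}
Fix $j>m$. The group $Y=\partial\hat\CC_j$ is closed in $\hat\CC_{j-1}$. We claim that there is $K$ such that every $y\in Y$ bounds a chain of height at most $|y|+K$. For $\xi=0$ this is clear, as heights are bounded. For $\xi\neq0$, note that $\hat\CC_j$ and $Y$ are separable and completely metrizable. By the open mapping theorem for such groups, all sufficiently low elements of $Y$ bound chains of height at most $0$. Translating by $G$ proves the claim.

For $r\in\Z$ let $Y_r$ consist of the elements of $Y$ of height at most $r$. The group $Y_r/Y_{r-1}$ embeds in the free abelian group on the cells with heights in $(r-1,r]$, so it is free. Lift a basis of it to $Y_r$, for each $r$. Every element of $Y_r$ is then uniquely a convergent sum of the lifted elements of levels at most $r$, with finitely many terms on each level. Choosing a preimage of each lifted element as in the claim, we get a bounded additive section $\sigma_j:Y\to\hat\CC_j$ of $\partial$.

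The image of $1-\sigma_j\partial$ consists of cycles, hence of boundaries. The maps $\eta_j=\sigma_{j+1}(1-\sigma_j\partial)$ have the required property.
\end{proof}

Call a filtered module $A$ \emph{complete} if $A=\varprojlim A/A_t$. The following is a filtered form of the dimension shifting behind the universality of $\beta$, see \cite{DR}.

\begin{lemma}\label{shift}
Let $A$ be a complete filtered module and $j\ge m+2$. There are a complete filtered module $A''$ and a morphism $\ev:A''\otimes I\to A$ of $\xi$-systems such that every class in $H^j(X;A)$ equals $\ev_*(u\cup\beta)$ for some $u\in H^{j-1}(X;A'')$.
\end{lemma}

\begin{proof}
Let $A'$ and $A''$ be the unions of the groups $A'_t=\Hom_\Z(\Z G,A_t)$ and $A''_t=\Hom_\Z(I,A_t)$, with $G$ acting by conjugation. They are complete filtered modules, and there is an exact sequence
\[
0\to A\to A'\to A''\to0 .
\]
Let $\ev$ be evaluation. The class $\beta$ is the image of $1\in H^0(X;\Z)$ under the connecting map of $0\to I\to\Z G\to\Z\to0$. By the Leibniz rule, the connecting map $H^{j-1}(X;A'')\to H^j(X;A)$ is therefore $u\mapsto\pm\ev_*(u\cup\beta)$. It remains to show that $H^j(X;A')=0$.

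Evaluation at $1\in G$ identifies cochains with values in $A'$ with bounded additive maps $\CC_*\to A$. Since $A$ is complete, such a map extends continuously to $\hat\CC_*$. If $c$ is a cocycle of degree $j$, then $c=(c\,\eta_{j-1})\partial$ by Lemma \ref{contr}. So $c$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eg}]
By Lemma \ref{nonmov} there is a non-movable class $v\in H^n(X;\Nov)$. In particular $\Cl(X,\xi)\ge0$. If $k=n-m-1$ is positive, apply Lemma \ref{shift} $k$ times. This expresses $v$ as the image of a product $u\cup\beta^k$ under a morphism of $\xi$-systems. That product is not movable, so $\Cl(X,\xi)\ge n-m-1$.

Now assume the additional hypotheses. By Theorems \ref{lower} and \ref{top}, $\Cl(X,\xi)$ is $n-m$ or $n-m-1$. In the first case $\cat(X,\xi)=n-m+1$. In the second case the same theorems give $n-m\le\cat(X,\xi)\le n-m$.
\end{proof}

\begin{remark}\label{limits}
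The equality $\cat=\Cl+1$ is false in general. For $\xi=0$ a classical example is $Sp(2)$, which has category $4$ and cup-length $2$, see \cite{CLOT}.

It also fails for aspherical complexes. Let $X$ be the Salvetti complex of the right-angled Artin group of a finite acyclic flag complex which is not simply connected. Let $\xi$ equal $1$ on the standard generators. Then $\ker\xi$ is of type $FP$ but is not finitely presented \cite{BB}. The first property implies that $\hat\CC_*$ is acyclic \cite[Theorem 1 and Proposition 7]{FGS}. Hence $\Cl(X,\xi)=-1$ by Lemma \ref{high}. If $\cat(X,\xi)$ were zero, then $-\xi$ would lie in $\Sigma^2(X)$. So would $\xi$, by inverting the generators. Then $\ker\xi$ would be finitely presented, by the theorem in the introduction of \cite{FGS}. So $\cat(X,\xi)>0$.
\end{remark}

\section{Two examples}\label{sec:ex}

In this section we prove Theorem \ref{examples}. We construct a finitely presented module which splits into infinitely many blocks, so that each rational direction is singular for some block. Such decompositions over lamplighter groups are familiar from computations of $L^2$-Betti numbers \cite{DS,Gr,AC}, and we borrow the device from there.

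\subsection{Idempotents}
Let $\Gamma$ be Thompson's group $V$, which is finitely presented and simple \cite{CFP}. Choose $\tau\in\Gamma$ and a dyadic interval whose images under the powers of $\tau$ are pairwise disjoint. Choose an element of order three supported in this interval. Its conjugates under the powers of $\tau$ generate a direct sum of copies of $\Z/3$.

Let $\kk=\mathbf F_7$, and let $\epsilon_0,\epsilon_1,\epsilon_2\in\kk\Gamma$ be the three primitive idempotents of $\kk[\Z/3]$. Put $\epsilon_i^{(r)}=\tau^r\epsilon_i\tau^{-r}$ and $s_i=\epsilon_i\tau$. For a word $w=i_1\dots i_l$ in the letters $1,2$, possibly empty, define
\begin{gather*}
s_w=s_{i_1}\cdots s_{i_l},\qquad x_w=s_0s_w\epsilon_0,\\
p_w=\epsilon_0^{(0)}\epsilon_{i_1}^{(1)}\cdots\epsilon_{i_l}^{(l)}\epsilon_0^{(l+1)},\qquad q_w=\tau^{-l-1}p_w\tau^{l+1}.
\end{gather*}
The $p_w$ are nonzero idempotents. They are pairwise orthogonal, because two distinct strings $0w0$ and $0w'0$, aligned on the left, differ in a position common to both. Aligning on the right shows that the $q_w$ are pairwise orthogonal too. Since $x_w=p_w\tau^{l+1}$, we have
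\begin{equation}\label{orth}
x_w=\tau^{l+1}q_w,\qquad \tau^{-l-1}p_w\,x_{w'}=\begin{cases}q_w&\text{if }w'=w,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The complexes}
Let $G=\Gamma\times\Z^2$, where $\Z^2$ has generators $a,b$ and is written multiplicatively. Put $R=\kk G$. Consider the left $R$-module with generators $y_1,y_2,y_3,z$ and relations
\begin{equation}\label{rel}
\begin{aligned}
y_1&=(s_1a^2+s_2b)\,y_1+\epsilon_0z,\\
y_2&=(s_1a+s_2b^2)\,y_2+\epsilon_0z,\\
y_3&=(s_1a^2+s_2b^2)\,y_3+\epsilon_0z,\\
0&=s_0(y_1-y_2).
\end{aligned}
\end{equation}
For the second example we add the relation
\begin{equation}\label{rel2}
s_0y_3=0 .
\end{equation}

Let $B$ be the product of a finite presentation complex of $\Gamma$ with the torus $T^2$. Attach four $5$-spheres at the vertex, one for each generator. Attach a $6$-cell to each sphere by a map of degree $7$. Then attach one $6$-cell for each relation, along the corresponding combination of the spheres, lifting the coefficients to $\Z G$ without changing their supports. The relations \eqref{rel} give $X_1$, and \eqref{rel} together with \eqref{rel2} give $X_2$.

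Let $X$ be either complex. Then $\pi_1(X)=G$, and $H^1(X;\R)=\R^2$ with coordinates $\xi_1=\xi(a)$ and $\xi_2=\xi(b)$. From now on $\xi_1,\xi_2<0$. The $4$-skeleton $B$ is movable, by translation along the torus. So Theorem \ref{top} and Proposition \ref{obstr} apply with $m=5$ and $n=6$. Moreover $\chi(X_1)=4$ and $\chi(X_2)=5$, whereas $\cat(X,\xi)=0$ would imply $\chi(X)=0$ by \cite[Theorem 10]{FS}. Hence
\begin{equation}\label{range}
1\le\cat(X,\xi)\le\ccat(X,\xi)\le2 .
\end{equation}

Let $R_t\subset R$ be spanned by the $g$ with $\xi(g)\le t$. All coefficients in the relations lie in $R_0$. We may therefore give the chosen lifts of the $5$-cells and $6$-cells height $0$, placing the cells of $B$ sufficiently low. Then the system $M$ of \S\ref{sec:top} is given by $M_t=R_t\otimes_{R_0}M_0$, where $M_0$ is the $R_0$-module with the above presentation.

\subsection{The blocks}
For $d\ge0$ define $\xi$-systems $E^d$ and $M^d$ by
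\[
E^d_t=R_t/R_{t-d},\qquad M^d_t=\coker(M_{t-d}\to M_t)=E^d_t\otimes_{R_0}M_0 .
\]
If the word $w$ has $i$ letters $1$ and $j$ letters $2$, put
\[
\lambda_w=a^{2i}b^j-a^ib^{2j},\qquad \mu_w=a^{2i}b^{2j}.
\]
Let $\mathcal W_N$ be the finite set of words with $\xi(a^ib^j)>-N$. Throughout this section, conditions involving $\mu_w$ apply to $X_2$ only.

\begin{lemma}\label{blocks}
For $N>0$, the system $M^N$ is the quotient of $E^Nz$ by the relations $q_w\lambda_wz=0$ and $q_w\mu_wz=0$ for $w\in\mathcal W_N$. Thus
\begin{equation}\label{dec}
M^N\cong E^N\Bigl(1-\sum_{w\in\mathcal W_N}q_w\Bigr)\ \oplus\bigoplus_{w\in\mathcal W_N}E^Nq_w/(\lambda_w,\mu_w).
\end{equation}
\end{lemma}

\begin{proof}
We may work over the ring $R_0/R_{-N}$. There the coefficients of the $y$'s on the right of the first three relations are nilpotent. So these relations are equivalent to
\[
y_1=\sum_ws_w\epsilon_0a^{2i}b^jz,\qquad y_2=\sum_ws_w\epsilon_0a^{i}b^{2j}z,\qquad y_3=\sum_ws_w\epsilon_0a^{2i}b^{2j}z,
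\]
where the sums run over $\mathcal W_N$. The remaining relations become $\sum x_w\lambda_wz=0$ and $\sum x_w\mu_wz=0$. By \eqref{orth} these are equivalent to the stated ones. The decomposition follows because the $q_w$ are orthogonal and $\lambda_w,\mu_w$ are central.
\end{proof}

Given $N>0$ and $C\ge0$, put
\[
Q_t=\coker(M_{t-N}\to M_{t+C})=M^{N+C}_{t+C},
\]
and let $\rho:M\to Q$ be induced by the shift.

\begin{lemma}\label{crit}
The class $\iota\cup\beta$ is $(N,C)$-movable if and only if $\rho$ lifts, through the augmentation, to a morphism $M\to Q\otimes\Z G$.
\end{lemma}

\begin{proof}
As $\dim X=6$, the functor $H^6_0(X;-)$ is right exact. So $\iota\cup\beta$ is $(N,C)$-movable if and only if its image in $H^6_0(X;Q\otimes I)$ vanishes. Up to sign, this image is obtained from $\rho_*\iota$ by the connecting map of
\[
0\to Q\otimes I\to Q\otimes\Z G\to Q\to0 .
\]
The $5$-cells have zero boundary, so $H^5_0(X;A)$ is the group of morphisms $M\to A$ for every $A$. The claim now follows from the long exact sequence.
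\end{proof}

\subsection{Upper bounds}
The augmentation $E^d\otimes\Z G\to E^d$ has the section $g\mapsto g\otimes g$. Hence $\rho$ lifts whenever it factors through a direct summand of a finite sum of systems $E^d$.

Suppose that $\xi_1/\xi_2$ is irrational. For a nonempty word $w$, the two monomials of $\lambda_w$ have different values of $\xi$. So $\lambda_w$ is a monomial times a unit of $R_0/R_{-N}$. For the empty word $\lambda_w=0$. Therefore each summand in \eqref{dec} indexed by a word has the form $E^dq_w$ with $0\le d\le N$. It follows that $\rho$ lifts for $C=0$ and every $N$. By Lemma \ref{crit} and Proposition \ref{obstr}, $\ccat(X,\xi)\le1$ for both complexes.

Next let $X=X_2$, let $\xi_1/\xi_2$ be arbitrary, and take $C=2N$. The morphism $\rho$ factors through $M^N$. For $w\in\mathcal W_N$ we have $\xi(\mu_w)>-2N$, and hence $R_t\subset R_{t+C}\,\mu_w$. By Lemma \ref{blocks}, applied with $N+C$ in place of $N$, the group $R_{t+C}\,q_w\mu_wz$ vanishes in $Q_t$. So $\rho$ kills all summands of \eqref{dec} except the first, and it lifts. Thus $\iota\cup\beta$ is $(N,2N)$-movable for every $N$, and $\cat(X_2,\xi)\le1$.

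\subsection{Lower bounds}
Suppose that $\xi_1/\xi_2$ is rational. Choose positive integers $i,j$, not both divisible by $7$, with $\xi(a^i)=\xi(b^j)$. They can be taken arbitrarily large. Let $w$ be a word with $i$ letters $1$ and $j$ letters $2$. Put
\[
h_1=a^{2i}b^j,\qquad h_2=a^ib^{2j},\qquad r=\xi(h_1)=\xi(h_2),
\]
so that $\lambda_w=h_1-h_2$. There is a homomorphism $\theta:G\to\kk$, trivial on $\Gamma$, with $\theta(h_1)\ne\theta(h_2)$.

Let $N>-r$. For $X_1$ let $C\ge0$ be arbitrary, and for $X_2$ assume $0\le C<-\xi(b^j)$. We show that $\rho$ does not lift.

Write elements of $R$ as $u=\sum_{h\in\Z^2}u_hh$ with $u_h\in\kk\Gamma$, and define
\[
\kappa:Q_0\to\kk\Gamma,\qquad \kappa(uz)=\sum_{\xi(h)=r}u_hq_w\qquad(u\in R_C).
\]
This is well defined by Lemma \ref{blocks}. Indeed, the formula vanishes on $R_{-N}$, on $Rq_{w'}$ for $w'\ne w$, and on all multiples of $h_1-h_2$. In the case of $X_2$ it also vanishes on $R_C\mu_w$, because $C+\xi(\mu_w)=C+r+\xi(b^j)<r$. The map $\kappa$ is $\kk\Gamma$-linear. It satisfies $\kappa(h_1v)=\kappa(h_2v)$ for all $v\in Q_0$, and $\kappa(h_1z)=q_w$.

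Define $\Theta:Q_0\otimes\Z G\to\kk\Gamma$ by $\Theta(v\otimes g)=\theta(g)\kappa(v)$. It is $\kk\Gamma$-linear for the diagonal action, and
\begin{equation}\label{theta}
\Theta\bigl(\lambda_w\cdot(v\otimes g)\bigr)=\bigl(\theta(h_1)-\theta(h_2)\bigr)\kappa(h_1v).
\end{equation}

Suppose that $\sigma:M\to Q\otimes\Z G$ lifts $\rho$. The shift by $N+C$ is zero on $Q$, so $\sigma$ factors through $M^{N+C}$. Since $w\in\mathcal W_{N+C}$, Lemma \ref{blocks} gives $q_w\lambda_w\sigma(z)=0$. Write $\sigma(z)=\sum v_g\otimes g$, where $\sum v_g=z$. By \eqref{theta},
\[
0=\Theta\bigl(q_w\lambda_w\sigma(z)\bigr)=\bigl(\theta(h_1)-\theta(h_2)\bigr)q_w\,\kappa(h_1z)=\bigl(\theta(h_1)-\theta(h_2)\bigr)q_w .
\]
This is a contradiction, since $q_w\neq0$.

For $X_1$ we have found an $N$ such that $\iota\cup\beta$ is not $(N,C)$-movable for any $C$. So $\cat(X_1,\xi)\ge2$ by Theorem \ref{lower}. For $X_2$, given any $C$, we may choose $j$ with $-\xi(b^j)>C$, and then $\iota\cup\beta$ is not $(N,C)$-movable for large $N$. So it is not movable with control, and $\ccat(X_2,\xi)\ge2$. Together with \eqref{range} and the upper bounds, this proves Theorem \ref{examples}. \qed

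\section{Questions}\label{sec:q}

Our examples separate the two categories by one, and they are not manifolds.

\begin{question}
Can $\ccat(X,\xi)-\cat(X,\xi)$ be arbitrarily large? Do the phenomena of Theorem \ref{examples} occur for closed manifolds?
\end{question}

The assumption $n\ge3$ in Theorem \ref{top} was used to make the spaces $W_t$ simply connected. For $\xi=0$, Dranishnikov and Rudyak \cite{DR} proved the two-dimensional case of the Berstein--Schwarz theorem.

\begin{question}
Let $\dim X=2$ and $\xi\neq0$. Does $\cat(X,\xi)=2$ imply $\Cl(X,\xi)=1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} P. Ara, J. Claramunt, \textit{$L^2$-Betti numbers arising from the lamplighter group}, arXiv:2005.12814.

\bibitem{Be} I. Berstein, \textit{On the Lusternik--Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 129--134.

\bibitem{BB} M. Bestvina, N. Brady, \textit{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

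\bibitem{CFP} J. Cannon, W. Floyd, W. Parry, \textit{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e, \textit{Lusternik--Schnirelmann category}, Amer. Math. Soc., 2003.

\bibitem{DL} J. Davis, W. L\"uck, \textit{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998), 201--252.

\bibitem{DS} W. Dicks, T. Schick, \textit{The spectral measure of certain elements of the complex group ring of a wreath product}, Geom. Dedicata 93 (2002), 121--137.

\bibitem{DR} A. Dranishnikov, Yu. Rudyak, \textit{On the Berstein--\v Svarc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 407--413.

\bibitem{EG} S. Eilenberg, T. Ganea, \textit{On the Lusternik--Schnirelmann category of abstract groups}, Ann. of Math. 65 (1957), 517--518.

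\bibitem{F} M. Farber, \textit{Zeros of closed 1-forms, homoclinic orbits and Lusternik--Schnirelman theory}, Topol. Methods Nonlinear Anal. 19 (2002), 123--152.

\bibitem{FGS} M. Farber, R. Geoghegan, D. Sch\"utz, \textit{Closed 1-forms in topology and geometric group theory}, Russian Math. Surveys 65 (2010); arXiv:0810.0962.

\bibitem{FS} M. Farber, D. Sch\"utz, \textit{Cohomological estimates for $\cat(X,\xi)$}, Geom. Topol. 11 (2007), 1255--1288; arXiv:math/0609005.

\bibitem{FS2} M. Farber, D. Sch\"utz, \textit{Homological category weights and estimates for $\cat^1(X,\xi)$}, J. Eur. Math. Soc. 10 (2008); arXiv:math/0609141.

\bibitem{FS3} M. Farber, D. Sch\"utz, \textit{Closed 1-forms in topology and dynamics}, Russian Math. Surveys 63 (2008); arXiv:0807.3240.

\bibitem{Fi} S. P. Fisher, \textit{Novikov cohomology, finite domination, and cohomological dimension}, arXiv:2510.14796.

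\bibitem{Fu1} K. Fukushi, \textit{Topological complexity for closed 1-forms}, arXiv:2606.09184.

\bibitem{Fu2} K. Fukushi, \textit{Lusternik--Schnirelmann category of Lee forms on locally conformally symplectic manifolds}, arXiv:2609.06709.

\bibitem{Gr} \L. Grabowski, \textit{Irrational $l^2$-invariants arising from the lamplighter group}, arXiv:1009.0229.

\bibitem{Hu} S.-T. Hu, \textit{Homotopy theory}, Academic Press, 1959.

\bibitem{Sc} A. S. Schwarz, \textit{The genus of a fibered space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\end{thebibliography}

\end{document}
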